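\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hc}{\mathcal H}
\newcommand{\kf}{\mathfrak k}
\newcommand{\gf}{\mathfrak g}
\newcommand{\tf}{\mathfrak t}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\pol}{\mathrm{pol}}
\title[Globalizations for loop groups]{Banach globalizations of positive energy modules for loop groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $K$ be a compact, simple and simply connected Lie group and $LK$ its group of smooth loops. We write $\widetilde{LK}$ for the universal central extension of $LK$ by a circle, and $G$ for the semidirect product of $\widetilde{LK}$ with the rotations of $S^1$. The algebraic model of an irreducible positive energy representation of $G$ is an integrable highest weight module
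$$V=\bigoplus_{n\ge 0}V_n,\qquad \dim V_n<\infty,$$
of the affine Lie algebra, graded by the \emph{energy} $n$. We fix such a module, of level $\ell\geq1$, and a highest weight vector $\Omega$. There is an invariant Hilbert norm on $V$ with $\|\Omega\|=1$, and $G$ acts unitarily on the completion $\Hc$.

A \emph{Banach globalization} of $V$ is a completion with respect to some norm $p$ on which the Lie algebra action integrates to a continuous representation $\pi$ of $G$. It has \emph{moderate growth} if $\|\pi(g)\|$ is bounded by a polynomial in a $C^k$-norm of the loop $g$. See Definition \ref{d:glob} for the details.

For a real reductive group one knows how much a globalization depends on the norm. By the theorem of Casselman and Wallach (\cite{Ca}, \cite[Ch.~11]{Wa}) all Banach globalizations of a Harish-Chandra module have the same smooth vectors. In the formulation of Bernstein and Kr\"otz \cite{BK}, any two of the norms are comparable up to finitely many derivatives. Schmid \cite{Sch} has a parallel theorem for analytic vectors.

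For loop groups, Pressley and Segal \cite[Ch.~9]{PS} treat representations up to essential equivalence, which identifies the various completions of $V$ but gives no estimate between them. Goodman and Wallach \cite{GW} construct particular completions of Gevrey type. Whether there is a Casselman--Wallach theorem for loop groups has, to our knowledge, remained open. This paper answers the question. The statement for smooth vectors is false, a statement for Gevrey vectors is true, and the critical Gevrey order is $2$.

Our first result needs no hypothesis on growth.

\begin{thm}\label{t:A}
For the norm $p$ of any Banach globalization of $V$ there is a constant $C$ such that
$$e^{-C\sqrt n\log n}\|v\|\le p(v)\le e^{C\sqrt n\log n}\|v\|\qquad(n\ge2,\ v\in V_n).$$
\end{thm}

Under moderate growth we find the exact exponent. With $h^\vee$ the dual Coxeter number, put
$$c=\frac{\ell\dim K}{\ell+h^\vee},\qquad b=\pi\sqrt{c/6}.$$
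Thus $c$ is the central charge, and $\dim V_n$ grows roughly like $e^{2b\sqrt n}$.

\begin{thm}\label{t:B}
\begin{enumerate}
\item For the norm $p$ of any Banach globalization of moderate growth there is a constant $C$ such that
$$n^{-C}e^{-b\sqrt n}\|v\|\le p(v)\le n^{C}e^{b\sqrt n}\|v\|\qquad(n\ge2,\ v\in V_n).$$
\item There are two isometric Banach globalizations, with norms $p_{\min}$ and $p_{\max}$, such that for infinitely many $n$ some unit vector $v\in V_n$ satisfies
$$p_{\min}(v)\le n^{2}e^{-b\sqrt n},\qquad p_{\max}(v)\ge n^{-2}e^{b\sqrt n}.$$
\end{enumerate}
\end{thm}

The number $2b$ corresponds to the Sobolev gap introduced in \cite{BGKKS} for real reductive groups. There the gap can exceed the growth exponent of the module, as it does for the unitary principal series of $\mathrm{SL}(3,\mathbb R)$. For loop groups the two exponents agree.

Sections 2 and 3 fix the notation and show that currents act with polynomial bounds in every globalization norm. In Section 4 we prove that a vector of energy $n$ is never almost annihilated by all currents of frequency larger than $\delta\sqrt n$. Hence the energy can be lowered by $\delta\sqrt n$ at polynomial cost, and Theorem \ref{t:A} follows. Spanning sets which use only $O(\sqrt n)$ modes in energy $n$ are known from the theory of vertex algebras \cite{GN}. What we need, and add, is control of the coefficients.

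From \cite{BK} we take the principle that norms are compared through lower bounds for matrix coefficients, uniformly in the type under a compact subgroup, which here is the group of rotations. We also use their passage to dual norms. The lower bounds are obtained in Section 5. They rest on an inequality which replaces Schur orthogonality: every Gibbs state lies in the closed convex hull of the states $g\Omega$ (Theorem \ref{t:gibbs}). One would expect this from the unitarizing measures studied by Pickrell \cite{Pi} and Baverez \cite{Ba}. Our proof, in Appendix A, uses no measure on loops. It applies a maximum principle to the radial part of the affine Casimir operator, known from the work of Bernard \cite{Be} and Etingof--Frenkel--Kirillov \cite{EFK}.

Section 6 treats the two extremal norms, and Section 7 draws the consequences for analytic, Gevrey and smooth vectors. One point is left open: we do not know whether the factor $\log n$ in Theorem \ref{t:A} can be removed.

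The reader is assumed to know the basic theory of affine Lie algebras and loop groups, as in \cite{Ka} and \cite{PS}. The letter $C$ denotes positive constants which may change from line to line. They may depend on $V$ and on the norm, but not on energies, frequencies or vectors.

\section{Positive energy modules I: algebraic facts}

We collect the standard material used later.

\subsection{Currents}
Let $(\cdot,\cdot)$ be the invariant bilinear form on $\kf_\C$ for which the highest root $\theta$ has squared length $2$. Let $X\mapsto X^*$ be the antilinear map equal to $-1$ on $\kf$, and $|X|^2=(X,X^*)$. The operators $X_m=X\otimes z^m$ and the energy operator $D$, which is $n$ on $V_n$, satisfy
$$[X_m,Y_j]=[X,Y]_{m+j}+m\ell\,\delta_{m+j,0}(X,Y),$$
$$(X_m)^*=(X^*)_{-m},\qquad [D,X_m]=-mX_m .$$
For a trigonometric polynomial $\varphi=\sum\varphi_jz^j$ we put $X(\varphi)=\sum\varphi_jX_j$. We write $P_n$ for the orthogonal projection onto $V_n$.

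Let $\lambda$ be the highest weight of the $K$-module $V_0$ and $\varrho$ the half sum of the positive roots. Put $C_\lambda=(\lambda,\lambda+2\varrho)$ and $\kappa=\ell+h^\vee$. For an orthonormal basis $(X^a)$ of $i\kf$, the Sugawara formula \cite[\S12.8]{Ka} reads
\begin{equation}\label{sug}
2\kappa D+C_\lambda=\sum_aX^a_0X^a_0+2\sum_{m\ge1}\sum_aX^a_{-m}X^a_m .
\end{equation}
It implies
\begin{equation}\label{en1}
\|X_mv\|\le C|X|\,\|(1+D)^{1/2}v\|\qquad(m\ge0,\ v\in V).
\end{equation}
Since $\|X^a_{-m}v\|^2=\|X^a_mv\|^2+m\ell\|v\|^2$, we also have
\begin{equation}\label{en2}
\|X_mv\|\le C|X|(1+n+|m|)^{1/2}\|v\|\qquad(m\in\Z,\ v\in V_{\le n}).
\end{equation}
The theorem of Kac and Peterson (\cite{KP1}, \cite[\S13.13]{Ka}) gives a constant $A_V>0$ with
\begin{equation}\label{cardy}
Z(\beta):=\tr e^{-\beta D}\sim A_V\,e^{b^2/\beta}\qquad(\beta\downarrow0).
\end{equation}

\subsection{Root elements}
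Consider the $K$-conjugates $(e,h,f)$ of the standard $\mathfrak{sl}_2$-triple of $\theta$, normalized by $e^*=f$ and $(e,f)=1$. As $\kf$ is simple, we can fix a finite set $\Sigma$ of such triples whose elements $e$ span $\kf_\C$ and whose elements $h$ span $i\kf$. For each of them and each $m\in\Z$, the operators $e_m$, $h_0+m\ell$, $f_{-m}$ form an $\mathfrak{sl}_2$-triple, under which $V$ is a sum of finite dimensional modules. We call
$$e_m-f_{-m}\quad\text{and}\quad i(e_m+f_{-m})\qquad((e,h,f)\in\Sigma)$$
the \emph{root elements of frequency $m$}.

\subsection{The group}
Let $\gf$ be the Lie algebra of $G$. The subalgebra $\gf_\pol$ is spanned by the center, the rotation generator $iD$ and the $\kf$-valued trigonometric polynomials. We use the following facts.
\begin{itemize}
\item The unitary representation of $G$ on $\Hc$ is continuous. For $Y\in\gf$ the generator of $\exp tY$ is defined on $V$, where it is given by the Fourier series of $Y$ (\cite{GW}, \cite{PS}).
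\item Let $\Gamma$ be generated by the subgroups $\mathrm{SU}(2)_i$, $0\le i\le r$, attached to the simple affine roots. It is the preimage in $\widetilde{LK}$ of the polynomial loops, and it is dense in $\widetilde{LK}$ \cite[\S\S3.5, 5.2]{PS}. It preserves $V$, and $\Gamma\Omega$ spans $V$.
\item Let $\Gamma_\C$ be the group of operators on $V$ generated by the corresponding groups $\mathrm{SL}(2,\C)_i$. It is normalized by $e^{sD}$ for $s\in\C$. The Iwasawa decomposition \cite{KP2} gives $\Gamma_\C\Omega=\C^\times\Gamma\Omega$.
\end{itemize}
Fix a faithful unitary matrix representation of $K$. For $g\in G$ we denote by $\|g\|_k\geq 1$ the $C^k$-norm of the underlying loop.

\section{Positive energy modules II: globalization norms}

In this section we extract from the continuity of a representation the one estimate that Theorem \ref{t:A} requires.

\begin{dfn}\label{d:glob}
A \emph{Banach globalization} of $V$ is a continuous representation $\pi$ of $G$ on a Banach space $(E,p)$ which contains $V$ as a dense subspace, such that
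$$\frac d{dt}\Big|_{t=0}\pi(\exp tY)v=Yv\qquad(Y\in\gf_\pol,\ v\in V).$$
It has \emph{moderate growth} if $\|\pi(g)\|\le C\|g\|_k^N$ for some $C,k,N$ and all $g\in G$.
\end{dfn}

Suppose that $Y\in\gf_\pol$ is locally finite on $V$. Then $t\mapsto\pi(\exp tY)e^{-tY}v$ has derivative zero for $v\in V$, so $\pi(\exp tY)=e^{tY}$ on $V$. Hence $\Gamma$, the rotations and the one-parameter groups of root elements act on $V$ in the same way in every globalization. Integration over the rotations extends $P_n$ to a bounded projection of $E$ onto $V_n$. It follows that the \emph{dual norm}
$$p^*(v)=\sup_{0\ne u\in V}\frac{|\la u,v\ra|}{p(u)}$$
is finite on $V$. By definition,
\begin{equation}\label{dual}
\|v\|^2\le p(v)\,p^*(v).
\end{equation}

We call a norm $q$ on $V$ \emph{locally bounded} if there are $C,k$ such that
$$q(e^{tY}v)\le Cq(v)\qquad\big(v\in V,\ |t|\le C^{-1}(1+|m|)^{-k}\big)$$
for all $m\in\Z$ and all root elements $Y$ of frequency $m$.

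\begin{lem}\label{l:lb}
If $p$ is the norm of a Banach globalization, then $p$ and $p^*$ are locally bounded.
\end{lem}

\begin{proof}
Continuity of $G\times E\to E$ at $(1,0)$ bounds $\|\pi(g)\|$ on a neighborhood of $1$. Its preimage under the exponential map contains a $C^k$-ball for some $k$. A root element of frequency $m$ has $C^k$-norm $O((1+|m|)^k)$, which proves the claim for $p$. The claim for $p^*$ follows because $e^{tY}$ is unitary and preserves $V$.
\end{proof}

\begin{lem}\label{l:markov}
If $q$ is locally bounded, then
$$q(X_mv)\le C|X|(1+n+|m|)^Cq(v)\qquad(X\in\kf_\C,\ m\in\Z,\ v\in V_n).$$
\end{lem}

\begin{proof}
By the choice of $\Sigma$ it is enough to bound $q(Yv)$ for a root element $Y$ of frequency $m$. Let $W$ be the module generated by $v$ under the corresponding $\mathfrak{sl}_2$.

One of $e_m,f_{-m}$ does not raise the energy. Hence $W$ is generated, under the other one, by a subspace of $V_{\le n}$ which is stable under $h_0+m\ell$. So every irreducible constituent of $W$ has an extremal weight which is an eigenvalue of $h_0+m\ell$ on $V_{\le n}$. By \eqref{en2} all weights of $W$ are bounded in modulus by an integer $L\le C(1+n+|m|)$.

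Now $Y$ is conjugate to $i(h_0+m\ell)$ under $\mathrm{SU}(2)$. Therefore $F(t)=e^{tY}v$ is a trigonometric polynomial of degree at most $L$. We can write
$$F(t)-F(-t)=4\cos(t/2)\,Q(\sin(t/2))$$
with a $W$-valued polynomial $Q$ of degree less than $2L$, and then $Q'(0)=F'(0)=Yv$. Local boundedness gives $q(Q(s))\le Cq(v)$ for $|s|\le s_0:=C^{-1}(1+|m|)^{-k}$. Markov's inequality for the derivative of a polynomial, applied after composing with linear functionals, yields $q(Yv)\le CL^2s_0^{-1}q(v)$.
\end{proof}

\section{Reduction of the energy}

The aim of this section is Theorem \ref{t:A}. We begin with an inequality in the Hilbert norm. It depends on the fact that the currents in a Cartan direction are commutators of root currents.

\begin{prop}\label{p:high}
There is a $\delta\in(0,1)$ such that for all sufficiently large $n$
$$\sum_{m>\delta\sqrt n}\ \sum_a\|X^a_mv\|^2\ge n^{-2}\|v\|^2\qquad(v\in V_n).$$
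\end{prop}

\begin{proof}
Let $n\ge\delta^{-2}$ and $M=\lfloor\delta\sqrt n\rfloor$. Suppose that $v\in V_n$ is a unit vector for which the left side is $\varepsilon^2$, with $\varepsilon\le1/n$. The constants below do not depend on $\delta$. Fix $(e,h,f)\in\Sigma$ and put
$$\varphi=\frac1{\sqrt{2M}}\sum_{j=3M+1}^{5M}z^j,\qquad \Phi=|\varphi|^2=\sum_{|j|<2M}\Big(1-\frac{|j|}{2M}\Big)z^j .$$
With $\omega=\ell\sum_jj|\varphi_j|^2\le5\ell M$ we have
$$[e(\varphi),e(\varphi)^*]=\omega+h(\Phi),\qquad[f(\varphi),f(\varphi)^*]=\omega-h(\Phi).$$
Since $\|e(\varphi)^*w\|^2$ and $\|f(\varphi)^*w\|^2$ are nonnegative, it follows that
\begin{equation}\label{pauli}
|\la h(\Phi)w,w\ra|\le\omega\|w\|^2+\|e(\varphi)w\|^2+\|f(\varphi)w\|^2\qquad(w\in V).
\end{equation}

Put $u=h(\Phi)v$, and let $X$ be $e$ or $f$. The polynomials $\varphi$ and $\varphi\Phi$ contain only frequencies larger than $M$. Their coefficients are bounded by $1$ and by $\sqrt{2M}$ respectively. The vectors $X_jv\in V_{n-j}$ are mutually orthogonal, so
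$$\|X(\varphi)v\|\le C\varepsilon,\qquad\|X(\varphi\Phi)v\|\le C\sqrt M\,\varepsilon .$$
By \eqref{en2} the norm of $h(\Phi)$ on $V_{\le n}$ is at most $Cn$. From
$$X(\varphi)u=h(\Phi)X(\varphi)v\mp2X(\varphi\Phi)v$$
we obtain $\|X(\varphi)u\|\le Cn\varepsilon\le C$.

If $\|u\|\ge1$, apply \eqref{pauli} to $w_\pm=v\pm u/\|u\|$. This gives
$$4\|u\|=\la h(\Phi)w_+,w_+\ra-\la h(\Phi)w_-,w_-\ra\le CM .$$
So $\|u\|\le CM$ in any case. Using orthogonality once more,
$$\sum_{j=0}^M\|h_jv\|^2\le4\|u\|^2\le CM^2 .$$
The elements $h$ span $i\kf$, so the same bound holds for each $X^a$. Now \eqref{sug} gives $2\kappa n\le C\delta^2n+2\varepsilon^2$. This is impossible once $C\delta^2<\kappa$ and $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
Let $q$ be a locally bounded norm, and put
$$A(x)=\sup\{q(v):\ v\in V_n,\ n\le x,\ \|v\|=1\}.$$
Let $v\in V_n$ be a unit vector, with $n\geq n_0$ and $n_0$ large. By Proposition \ref{p:high} the operator $\sum_{m>\delta\sqrt n}\sum_aX^a_{-m}X^a_m$ is at least $n^{-2}$ on $V_n$. So there is a $w\in V_n$ with $\|w\|\le n^2$ and
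$$v=\sum_{\delta\sqrt n<m\le n}\ \sum_aX^a_{-m}\,(X^a_mw).$$
The vector $X^a_mw$ has energy less than $n-\delta\sqrt n$, and its norm is at most $Cn^{5/2}$. Lemma \ref{l:markov} gives $q(v)\le n^CA(n-\delta\sqrt n)$. Hence
$$A(x)\le\max\{A(n_0),\ x^CA(x-\delta\sqrt x)\}\qquad(x\ge n_0).$$
Since $\sqrt{x-\delta\sqrt x}\le\sqrt x-\delta/2$, at most $2\sqrt n/\delta+1$ steps lead from $n$ to a value below $n_0$. Thus $A(n)\le e^{C\sqrt n\log n}$ for $n\geq2$.

By Lemma \ref{l:lb} this applies to $q=p$, which is the upper bound. It also applies to $q=p^*$, and then \eqref{dual} gives the lower bound.
\end{proof}

\section{Lower bounds for matrix coefficients}

We turn to globalizations of moderate growth. The main input is the following inequality, whose proof is deferred to Appendix A.

\begin{thm}\label{t:gibbs}
For every bounded self-adjoint operator $S$ on $\Hc$ and every $\beta>0$,
$$\tr(Se^{-\beta D})\le Z(\beta)\,\sup_{g\in\Gamma}\la Sg\Omega,g\Omega\ra .$$
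\end{thm}

It produces a group element with a large matrix coefficient. We must also arrange that the derivatives of this loop are under control.

\begin{thm}\label{t:low}
For every $k$ there is a constant $C$ with the following property. For $n\ge1$ and $v\in V_n$ there exists $g\in\Gamma$ with
$$|\la v,g\Omega\ra|\ge C^{-1}e^{-b\sqrt n}\|v\|\qquad\text{and}\qquad\|g\|_k\le Cn^C .$$
\end{thm}

\begin{proof}
Let $\|v\|=1$. Apply Theorem \ref{t:gibbs} to the projection onto $\C v$, with $\beta=b/\sqrt n$. By \eqref{cardy} there is a $g_0\in\Gamma$ with
$$\eta:=|\la v,g_0\Omega\ra|\ge C^{-1}e^{-b\sqrt n}.$$
We smooth this vector by putting
$$\psi=\nu^{-1}e^{-D/n}g_0\Omega,\qquad \nu=\|e^{-D/n}g_0\Omega\|.$$
Then $e^{-1}\eta\le\nu\le1$ and $|\la v,\psi\ra|\ge e^{-1}\eta$. The unit vector $\psi$ lies in $\C^\times\Gamma_\C\Omega$, and $\Gamma$ contains the center. Hence $\psi=g\Omega$ for some $g\in\Gamma$. It remains to estimate $\|g\|_k$.

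We have $\|P_j\psi\|\le\min\{1,Ce^{b\sqrt n-j/n}\}$. Splitting the sum over $j$ at $2bn^{3/2}$ gives
$$\|(1+D)^s\psi\|\le C_sn^{2s+1}\qquad(s=1,2,\dots).$$
For $m\ge0$ the operator $X_m$ annihilates $V_j$ when $j<m$. Therefore \eqref{en1} implies
\begin{equation}\label{cur}
|\la X^a_m\psi,\psi\ra|\le C_s(1+|m|)^{-s}n^{2s+3}.
\end{equation}
By complex conjugation this holds for negative $m$ as well.

Define $J:S^1\to\kf$ by
$$\la Y\psi,\psi\ra=\frac i{2\pi}\int_0^{2\pi}(J,Y)\,dt$$
for all $\kf$-valued trigonometric polynomials $Y$. By \eqref{cur}, each $C^s$-norm of $J$ is polynomially bounded in $n$. The analogous function for $\Omega$ is a constant $J_0\in\kf$. Let $\gamma$ be the loop underlying $g$. The formula for the coadjoint action of $LK$ \cite[\S4.3]{PS} gives
$$J=\Ad(\gamma)J_0\pm\ell\,\gamma'\gamma^{-1},$$
where the sign depends on conventions. Thus $\pm\ell\gamma'=J\gamma-\gamma J_0$, and
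$$\|\gamma\|_{C^{s+1}}\le C_s(1+\|J\|_{C^s})\|\gamma\|_{C^s}.$$
As $\gamma$ is unitary, induction on $s$ completes the proof.
\end{proof}

The dual statement expresses every vector through translates of $\Omega$.

\begin{cor}\label{c:syn}
For every $k$ there is a constant $C$ such that each $v\in V_n$, $n\geq 1$, is a finite sum $\sum_jc_j\,g_j\Omega$ with $g_j\in\Gamma$,
$$\sum_j|c_j|\le Ce^{b\sqrt n}\|v\|\qquad\text{and}\qquad\|g_j\|_k\le Cn^C .$$
\end{cor}

\begin{proof}
The set $\{P_ng\Omega: g\in\Gamma,\ \|g\|_k\le Cn^C\}$ is stable under scalars of modulus one. By Theorem \ref{t:low} and separation in the finite dimensional space $V_n$, its convex hull contains the open ball of radius $C^{-1}e^{-b\sqrt n}$.

Since $g\Omega$ has finitely many energy components, $P_ng\Omega$ is an average of finitely many vectors $e^{-int}e^{itD}g\Omega$. Finally $e^{itD}g\Omega=g_t\Omega$, where $g_t\in\Gamma$ is the rotated element, and $\|g_t\|_k=\|g\|_k$.
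\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}(1)]
Suppose that $\|\pi(g)\|\le C\|g\|_k^N$. The upper bound follows from Corollary \ref{c:syn}. For the lower bound take $g$ as in Theorem \ref{t:low}. Then
$$C^{-1}e^{-b\sqrt n}\|v\|\le|\la g^{-1}v,\Omega\ra|\le p^*(\Omega)\,p(g^{-1}v)\le Cn^Cp(v).\qedhere$$
\end{proof}

\section{Minimal and maximal globalizations}

In this section we show that the exponent $b$ cannot be improved. The two norms are defined as in \cite{BGKKS} for real reductive groups.

\subsection{Construction}
For $v\in\Hc$ put
$$p_{\min}(v)=\sup_{g\in G}|\la v,g\Omega\ra|=\sup_{g\in\Gamma}|\la v,g\Omega\ra| .$$
This is a $G$-invariant norm dominated by the Hilbert norm. Hence the completion $E_{\min}$ of $(\Hc,p_{\min})$ is an isometric Banach globalization of $V$. Let $p_{\max}=p_{\min}^*$ be the dual norm on $V$.

\begin{lem}
The completion $E_{\max}$ of $(V,p_{\max})$ is an isometric Banach globalization.
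\end{lem}

\begin{proof}
The antidual of $E_{\min}$ is the Banach space $F$ of all $u\in\Hc$ for which
$$p_{\max}(u):=\sup_{0\neq w\in\Hc}|\la u,w\ra|/p_{\min}(w)<\infty .$$
The group $G$ acts isometrically on $F$, and $E_{\max}$ is the closure of $V$ in $F$.

Let $v\in V$ and $Y\in\gf$. By Lemmas \ref{l:lb} and \ref{l:markov} the Fourier series of $Yv$ converges in $F$, and $p_{\max}(Yv)\to0$ as $Y\to0$. Pairing the identity
\begin{equation}\label{duh}
\exp(Y)v-v=\int_0^1\exp(tY)\,Yv\,dt
\end{equation}
with vectors of $\Hc$ gives $p_{\max}(\exp(Y)v-v)\le p_{\max}(Yv)$.

The exponential map of $\widetilde{LK}$ is a local homeomorphism at $0$, and the rotation orbit of $v$ spans a finite dimensional space. So the orbit map $G\to F$ of $v$ is continuous. As $\Gamma$ is dense in $\widetilde{LK}$ and preserves $V$, the space $E_{\max}$ is $G$-invariant, and the representation on it is continuous. For $Y\in\gf_\pol$ we have $Yv\in V$, so \eqref{duh} also gives the required derivative.
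\end{proof}

\subsection{Vectors with small matrix coefficients}
Write $d_n=\dim V_n$. We estimate a supremum by a high moment, using the symmetric subspace as in \cite{Ha}.

\begin{lem}\label{l:rand}
For each $n\ge1$ there is a unit vector $v\in V_n$ with $p_{\min}(v)^2\le Cn/d_n$.
\end{lem}

\begin{proof}
Let $W\subset V^{\otimes n}$ be the submodule generated by $\Omega^{\otimes n}$ under the affine Lie algebra. It contains $(g\Omega)^{\otimes n}$ for all $g\in\Gamma$. Let $Q$ be the orthogonal projection onto its subspace $W_{n^2}$ of total energy $n^2$. Then
$$p_{\min}(v)^{2n}\le\|Qv^{\otimes n}\|^2\qquad(v\in V_n).$$
The lowest energy space of $W$ is the irreducible $K$-module of highest weight $n\lambda$, whose dimension is polynomial in $n$. The number of partitions of $N$ with $\dim K$ colors is at most $e^{C\sqrt N}$. So the Poincar\'e--Birkhoff--Witt theorem gives $\dim W_{n^2}\le e^{Cn}$.

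By Schur's lemma, the average of the projection onto $\C v^{\otimes n}$ over the unit sphere of $V_n$ is $\binom{d_n+n-1}{n}^{-1}$ times the projection onto $\mathrm{Sym}^nV_n$. Hence the average of $\|Qv^{\otimes n}\|^2$ is at most $n!\,d_n^{-n}e^{Cn}$. Choose $v$ not above the average and take $n$-th roots.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}(2)]
We claim that $d_n\ge n^{-2}e^{2b\sqrt n}$ for infinitely many $n$. Otherwise the inequality $2b\sqrt n-\beta n\le b^2/\beta$ would give
$$\limsup_{\beta\downarrow0}e^{-b^2/\beta}Z(\beta)\le\sum_{n\ge n_1}n^{-2}$$
for every large $n_1$, contradicting \eqref{cardy}.

For such $n$, if large enough, the vector of Lemma \ref{l:rand} satisfies $p_{\min}(v)\le n^2e^{-b\sqrt n}$. The bound for $p_{\max}(v)$ follows from \eqref{dual}.
\end{proof}

\section{Applications}

We now restate the estimates in terms of spaces of regular vectors. Let $(E,p)$ be a Banach globalization. By Fej\'er's theorem a vector $v\in E$ is determined by its components $P_nv$, so we may regard $E$ as a subspace of $\prod_nV_n$. For $0<\sigma\le1$ put
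$$E^{(\sigma)}=\Big\{v\in E:\ \sum_ne^{tn^\sigma}p(P_nv)<\infty\ \text{ for all }t>0\Big\}.$$
This is the Fr\'echet space of Gevrey vectors of Beurling type and order $1/\sigma$ for the rotation group. The space $E^\omega$ of analytic vectors for the rotation group is defined by the same condition for $\sigma=1$ and some $t>0$.

\begin{cor}
\begin{enumerate}
\item For every Banach globalization $E$ one has $E^\omega=\Hc^\omega$, and $E^{(\sigma)}=\Hc^{(\sigma)}$ for all $\sigma>1/2$.
\item If $E$ has moderate growth, then also $E^{(1/2)}=\Hc^{(1/2)}$.
\item There is a vector which lies in $E_{\min}^{(\sigma)}$ for all $\sigma<1/2$ and does not lie in $\Hc$.
\end{enumerate}
The equalities in (1) and (2) hold as topological vector spaces.
\end{cor}

\begin{proof}
Parts (1) and (2) follow from Theorem \ref{t:A} and Theorem \ref{t:B}(1), since an absolutely convergent series $\sum v_n$ defines a vector in either completion. For (3), add up the infinitely many orthogonal unit vectors of Theorem \ref{t:B}(2). The series converges in $E_{\min}$.
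\end{proof}

\begin{rem}
By Lemma \ref{l:markov}, each fixed element $u$ of the enveloping algebra of $\gf_\pol$ satisfies $p_{\min}(uv)\le n^Cp_{\min}(v)$ on $V_n$ for $n\geq 2$. So by Theorem \ref{t:B}(2), no Sobolev norm of $p_{\min}$ formed with finitely many such elements dominates the Hilbert norm. The Casselman--Wallach theorem in its usual form thus fails for every $V$, already among isometric globalizations.
\end{rem}

\section{Appendix A: Gibbs states and the proof of Theorem \ref{t:gibbs}}

We let the Gibbs state depend on a Cartan variable. The Sugawara formula then becomes a parabolic equation, in which the root directions appear as second derivatives along $G$. The scalar part of this equation is related to the Brownian motion in an affine Weyl chamber studied in \cite{De}, but we need no probability.

\subsection{The radial equation}
Let $\tf$ be the Lie algebra of the maximal torus of $K$. For $x=(\beta,H)$ with $\beta>0$ and $H\in i\tf$ put
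$$R(x)=e^{H-\beta D},\qquad Z(x)=\tr R(x).$$
By \eqref{en2} and \eqref{cardy}, the weights of $V_n$ are $O(\sqrt n)$ and $d_n\le e^{C\sqrt n}$ for $n\geq 1$. Hence $R(x)$ is smooth in trace norm, and the same is true after multiplication by polynomials in the currents.

The simple affine roots take the values $\alpha_0(x)=\beta-\theta(H)$ and $\alpha_i(x)=\alpha_i(H)$ for $1\le i\le r$. Let $\mathcal C$ be the chamber where all of them are positive.

Choose an orthonormal basis of $\kf_\C$ consisting of root vectors and elements of $i\tf$. Let $\mathcal E$ be the set of operators $B=X_m$, with $X$ in this basis and of weight $\alpha$, such that $m>0$, or $m=0$ and $\alpha>0$. Let $H_\alpha\in i\tf$ be dual to $\alpha$, and put $a_B=e^{\alpha(H)+m\beta}$. Then $a_B>1$ on $\mathcal C$, and
$$RB=a_B\,BR,\qquad[B,B^*]=H_\alpha+m\ell .$$
For an orthonormal basis $(H_j)$ of $i\tf$, formula \eqref{sug} takes the form
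\begin{equation}\label{sug2}
2\kappa D+C_\lambda=\sum_jH_j^2+2H_\varrho+2\sum_{B\in\mathcal E}B^*B .
\end{equation}

Define
$$\mathcal L_B(R)=BRB^*+B^*RB-\tfrac12(BB^*+B^*B)R-\tfrac12R(BB^*+B^*B).$$
The elements $Y=B-B^*$ and $Y'=i(B+B^*)$ lie in $\gf_\pol$, and
\begin{equation}\label{lind}
4\mathcal L_B(R)=[Y,[Y,R]]+[Y',[Y',R]].
\end{equation}
In particular $\tr\mathcal L_B(R)=0$. Moving $R$ to the right, we find
$$\mathcal L_B(R)=\big((a_B^{-1}-1)BB^*+(a_B-1)B^*B\big)R .$$
On $\mathcal C$ this is equivalent to
$$B^*BR=\frac{(H_\alpha+m\ell)R}{a_B-1}+\frac{a_B}{(a_B-1)^2}\,\mathcal L_B(R).$$

We insert this in \eqref{sug2}, using $DR=-\partial_\beta R$ and $H'R=\partial_{H'}R$ for $H'\in i\tf$. The result is
\begin{equation}\label{kzb}
\mathcal PR=-2\sum_{B\in\mathcal E}\frac{a_B}{(a_B-1)^2}\,\mathcal L_B(R),
\end{equation}
where, with $\Delta$ the Laplacian of $i\tf$,
$$\mathcal P=\Delta+2\kappa\,\partial_\beta+2\partial_{H_\varrho}-C_\lambda+2\sum_{B\in\mathcal E}\frac{\partial_{H_\alpha}+m\ell}{a_B-1}.$$
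By \eqref{en2} and the exponential growth of $a_B$ in $m$, the series converge in trace norm, locally uniformly on $\mathcal C$.

Taking traces in \eqref{kzb} gives $\mathcal PZ=0$. Therefore the operator $\mathcal Af=Z^{-1}\mathcal P(Zf)$ has the form
\begin{equation}\label{opA}
\mathcal A=\Delta+2\kappa\,\partial_\beta+(\text{a smooth vector field in the variable }H).
\end{equation}

\subsection{A barrier at the walls}
The Verma module with the same highest weight as $V$ has the character
$$Z_M(x)=e^{\lambda(H)}\prod_{B\in\mathcal E}(1-a_B^{-1})^{-1}\qquad(x\in\mathcal C).$$
Formula \eqref{sug2} holds on this module too, with $B^*$ read as the corresponding negative root vector. Cyclicity of the trace between weight spaces gives
$$\tr(B^*BR)=(a_B-1)^{-1}\tr\big((H_\alpha+m\ell)R\big),$$
as in the proof of Freudenthal's formula. Hence $\mathcal PZ_M=0$.

The positive function $\chi=Z_M/Z$ therefore satisfies $\mathcal A\chi=0$. It tends to infinity at the walls of $\mathcal C$, uniformly for $\beta$ in compact subsets of $(0,\infty)$.

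\subsection{Low temperature}
Fix $S$ as in Theorem \ref{t:gibbs} and put
$$\mu=\sup_{g\in\Gamma}\la Sg\Omega,g\Omega\ra=\sup_{g\in G}\la Sg\Omega,g\Omega\ra .$$
Let $\mathcal S$ be the closure of $\{g^{-1}Sg:g\in G\}$ in the weak operator topology. It is compact and invariant under conjugation by $G$. Every $T\in\mathcal S$ satisfies $\la Tg\Omega,g\Omega\ra\le\mu$ for all $g\in G$. The function
$$\phi(x)=\max_{T\in\mathcal S}\frac{\tr(TR(x))}{Z(x)}$$
is continuous for $\beta>0$ and bounded by $\|S\|$.

\begin{lem}\label{l:cold}
One has $\limsup\phi(x)\le\mu$ as $x\in\mathcal C$ and $\beta\to\infty$.
\end{lem}

\begin{proof}
Take a sequence in $\mathcal C$ with $\beta\to\infty$. After passing to a subsequence, each $\alpha_i(x)$ has a limit $t_i\in[0,\infty]$. Since $\beta$ is a positive linear combination of the $\alpha_i(x)$, some $t_{i_0}$ is infinite. Put $I=\{i:t_i<\infty\}$.

Let $\Lambda$ be the affine highest weight of $V$. On the weight space of weight $\Lambda-\sum n_i\alpha_i$, the operator $e^{-\lambda(H)}R(x)$ is the scalar $\exp(-\sum n_i\alpha_i(x))$. Eventually this is at most $e^{-n_{i_0}}$. These majorants are summable over a weight basis, since they belong to a point $x$ with $\beta>0$. By dominated convergence, $e^{-\lambda(H)}R(x)$ converges in trace norm to an operator $R_\infty\neq 0$.

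Let $K_I$ be generated by the groups $\mathrm{SU}(2)_i$, $i\in I$. It is compact, because $I$ is a proper subset of the affine diagram. Let $V_I$ be the irreducible $K_I$-module generated by $\Omega$. Then $R_\infty$ vanishes on $V_I^\perp$. On $V_I$ it is a positive multiple of $e^y$, for some self-adjoint $y$ in the complexified Cartan subalgebra of $K_I$.

By Schur orthogonality for $K_I$,
$$e^yw=\dim V_I\int_{K_I}\la w,e^{y/2}k\Omega\ra\,e^{y/2}k\Omega\,dk\qquad(w\in V_I).$$
Each vector $e^{y/2}k\Omega$ lies in $\C^\times K_I\Omega$. So $R_\infty/\tr R_\infty$ is an average of projections onto lines $\C g\Omega$. It follows that $\tr(TR_\infty)\le\mu\tr R_\infty$ for all $T\in\mathcal S$, which proves the lemma.
\end{proof}

\subsection{The maximum principle}
\begin{proof}[Proof of Theorem \ref{t:gibbs}]
Fix $x_1=(\beta_1,H_1)\in\mathcal C$, a number $\beta_2>\beta_1$ and $\varepsilon>0$. The set $\mathcal C\cap\{\beta_1\le\beta\le\beta_2\}$ is bounded, and $\chi$ tends to infinity at the walls. Hence $\phi-\varepsilon\chi+\varepsilon\beta$ attains its maximum over this set at some point $x_0=(\beta_0,H_0)$. We claim that $\beta_0=\beta_2$.

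Suppose that $\beta_0<\beta_2$. Choose $T\in\mathcal S$ which realizes $\phi(x_0)$, and put $f(x)=\tr(TR(x))/Z(x)$. Then $f\le\phi$ with equality at $x_0$, so $f-\varepsilon\chi+\varepsilon\beta$ is also maximal at $x_0$. At this point its gradient in $H$ vanishes, its Laplacian in $H$ is nonpositive, and its derivative in $\beta$ is nonpositive. By \eqref{opA} and $\mathcal A\chi=0$,
$$\mathcal Af(x_0)\le-2\kappa\varepsilon<0 .$$

On the other hand, let $Y\in\gf_\pol$. Since $\mathcal S$ is invariant under conjugation, the function
$$t\mapsto\tr\big(T\exp(tY)R(x_0)\exp(-tY)\big)$$
is maximal at $t=0$. It is twice differentiable, as one sees from \eqref{en2} by expanding $R(x_0)$ in a weight basis. Its second derivative at $0$ is $\tr(T[Y,[Y,R(x_0)]])$, which is therefore nonpositive. By \eqref{lind} we get $\tr(T\mathcal L_B(R(x_0)))\le0$ for all $B\in\mathcal E$. Now \eqref{kzb} gives $\mathcal Af(x_0)\ge0$, a contradiction.

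Thus $\beta_0=\beta_2$, and
$$\phi(x_1)-\varepsilon\chi(x_1)+\varepsilon\beta_1\le\sup_{\mathcal C\cap\{\beta=\beta_2\}}\phi+\varepsilon\beta_2 .$$
Let $\varepsilon\to0$ and then $\beta_2\to\infty$. By Lemma \ref{l:cold} we obtain $\phi(x_1)\le\mu$. Finally let $H_1\to0$ inside the chamber. Since $S\in\mathcal S$, this yields $\tr(Se^{-\beta_1D})\le\mu Z(\beta_1)$.
\end{proof}

\end{document}
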